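# Optimal single-shot tunneling readout of a driven hybrid qubit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the highest visibility that energy-selective tunneling can give for a driven hybrid qubit. The optimization covers all level waveforms, qubit pulses, feedback rules and estimators in the standard rate model, including relaxation and finite temperature. In the high-fidelity regime, the optimum is given by one of two explicit protocols: a shaped level ramp, or periodic π pulses with the state decoded from the tunneling time. When thermal errors dominate, the pulsed protocol outperforms every fixed-level or ramped readout, by an error ratio that grows without bound with the level splitting. For slow relaxation, 99 % conversion fidelity then requires a splitting of only 4.6 times the thermal energy. For the GaAs device with a reported visibility of 92.6 %, the optimum with an ideal sensor is 98.0 %. All results are analytical.

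---

Energy-selective tunneling (EST) reads a quantum dot qubit by allowing its excited state to lose an electron to a reservoir [1]. The method needs no ancilla, but it has two intrinsic errors. The excited state may relax before it tunnels, and the ground state may tunnel by thermal activation. Earlier work reduced these errors by optimizing the window, level position and signal filter [2–5], and by ramping the level through the Fermi energy [6]. A commonly used criterion for 99 % fidelity is a splitting of about 13 times the thermal energy [4], and single-spin EST has reached 99.56 % fidelity at a still larger ratio [5].

For the three-electron hybrid qubit (HQ) [7], Jang *et al.* demonstrated single-shot EST in GaAs with fidelity 96.4 % and visibility 92.6 % [8]. Their splitting was about 20 times the thermal energy. Silicon HQs often have much smaller splittings, which has motivated five-electron operation with latched readout [9,10]. These works leave open how well EST can perform when the qubit can also be driven during the measurement.

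In this work, we solve that problem and show that driving can exceed the limit of all undriven EST protocols. Pulses during detection have precedents. A single mid-readout π pulse has been used with postselection in trapped ions [11,12], Geller *et al.* optimized adaptive level permutations numerically for fluorescence detection [13], and the Dolinar optical receiver alternates which hypothesis is dark [14]. Here a single tunneling event destroys the qubit, and no shot is discarded. To our knowledge, the pulsed EST protocol, the optimal ramp and the matching upper bound are new.

We use the rate model of Refs. [2,4], extended to time-dependent control. The states $|0\rangle$ and $|1\rangle$ are split by $\Delta$ at the readout point, and $|1\rangle$ relaxes at the rate $\gamma=1/T_1$. An electron exits from $|1\rangle$ and $|0\rangle$ at the respective rates

$$a=\Gamma_1[1-f(E_1)],\qquad b=\Gamma_0[1-f(E_1-\Delta)].\tag{1}$$

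Here $f$ is the Fermi function, $E_1$ is the gate-controlled excited level measured from the Fermi energy, and $\Gamma_0\le\Gamma_1$. The sensor sees only charge, and the record after the first exit carries no further information about the qubit. Pulses are instantaneous and coherence is lost between them, as is appropriate when $T_2^*\approx7$ ns and the tunneling time is 2 μs [8]. A protocol may vary $E_1$, reduce the tunnel coupling, apply pulses and use feedback (see SI Section S1). Its visibility is $V=F_0+F_1-1$, where $F_i$ is the probability of identifying $|i\rangle$ correctly, and its fidelity is $F=(1+V)/2$.

The answer depends on a thermal parameter $\theta$ and a relaxation parameter $\nu$,

$$q=e^{-\Delta/k_BT},\qquad \theta=q\,\frac{\Gamma_0}{\Gamma_1},\qquad \nu=\frac{1-q}{\Gamma_1T_1}.$$

Define $j(x)=\sqrt x-\sqrt{\nu(1-x)}$, and let $x_0$ solve $j(x_0)=\sqrt\theta$:

$$\sqrt{x_0}=\frac{\sqrt\theta+\sqrt{\nu(1+\nu-\theta)}}{1+\nu}.\tag{2}$$

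The two relevant visibilities are

$$V_{\rm ramp}=(1-x_0)\exp\left[-\int_{x_0}^1\frac{\theta\,dx}{j(x)^2-\theta x}\right],\qquad V_{\rm flip}=\frac{1-x_0}{1+x_0}.\tag{3}$$

**Theorem.** *Suppose $qx_0\Gamma_1\le\Gamma_0$.*

*(i) The supremum of $V$ over protocols without qubit pulses is $V_{\rm ramp}$.*

*(ii) Periodic π pulses at a suitable fixed level give $V\to V_{\rm flip}$ as their spacing tends to zero.*

*(iii) If $x_0\le1/16$, the supremum of $V$ over all protocols is $\max(V_{\rm ramp},V_{\rm flip})$.*

The first condition only ensures that the optimal exit rate does not exceed $\Gamma_1$. The condition in (iii) means that the pulsed fidelity is at least $16/17\approx94.1$ %. The proofs are in SI Sections S2–S4. Neither optimal protocol needs feedback.

The pulsed protocol works as follows. We hold the level fixed, divide time into windows of length $\tau$, and apply a π pulse after each window. The result is "1" if the first exit occurs in an odd window and "0" if it occurs in an even window. Without pulses, $|0\rangle$ is recognized by the absence of an exit. It must therefore remain exposed to thermal tunneling for about $\ln(1/\theta)$ tunneling times. With pulses, both logical states are recognized by an exit, and the exposure lasts about one tunneling time. For $\nu\to0$, Eq. (3) gives

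$$1-F_{\rm ramp}=\frac{1-(1-\theta)\theta^{\theta/(1-\theta)}}{2},\qquad 1-F_{\rm flip}=\frac{\theta}{1+\theta}.\tag{4}$$

The ratio of these errors grows as $[1+\ln(1/\theta)]/2$ when $\theta\to0$. For $\Gamma_0=\Gamma_1$, the optimal error equals the thermal population $1/(1+e^{\Delta/k_BT})$. A fidelity of 99 % then requires $\Delta/k_BT=\ln99\approx4.6$, against 5.8 for the best undriven protocol. The criterion of 13 in Ref. [4] is larger because it also fixes the Fermi energy midway between the levels.

We now apply the result to the GaAs device of Ref. [8]. Taking $1/\Gamma_1=2.04$ μs, $T_1=102$ μs, $\Delta=0.39$ meV and $T=234$ mK gives $x_0=0.0196$. Relaxation dominates, so the ramp is optimal, with $V=98.0$ % and $F=99.0$ % for an ideal sensor. The reported errors $1-F_0$ and $1-F_1$ sum to 7.3 %. About 4 % was attributed to thermal tunneling, and relaxation accounts for 2.0 %. If the remaining 1.3 % persists, we estimate $V\approx96.7$ % and $F\approx98.3$ %. Conventional retuning of the level and window can recover most of this gain. The new conclusion for this device is that no control in the model can exceed the 99.0 % optimum at the given tunnel coupling.

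The pulsed protocol matters when the splitting is smaller and the lifetime longer. In Si/SiGe, splittings of 25–60 μeV [9] correspond to $\Delta/k_BT\approx2$–$6$ at 120 mK, while $T_1$ can exceed 100 ms [7]. Table 1 shows the gain in this regime.

**Table 1.** Conversion error $1-F$ for $\Gamma_0=\Gamma_1$ and $\Gamma_1T_1=10^4$, evaluated from Eqs. (2), (3) and (S15).

| $\Delta/k_BT$ | Any protocol without pulses | Optimum with pulses |
|---|---|---|
| 3 | ≥ 9.40 % | 5.13 % |
| 5 | ≥ 2.00 % | 0.84 % |
| 7 | ≥ 0.37 % | 0.16 % |

Moreover, few pulses are needed. At $\Delta/k_BT=5$, choosing $a=0.1\Gamma_1$ and $\tau=1/a$ gives $F=99.10$ %, with an average of 1.65 pulses before the exit (see SI Section S5). Suppose that each pulse fails with probability at most $\eta$, and that the sensor misidentifies the exit window with probability at most $\eta_s$. This protocol still beats every undriven protocol with a perfect sensor, provided $\eta_s+1.65\eta<1.1$ %.

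These figures are predictions, and we report no measurement. The required pulse accuracy is well beyond that of the GaAs HQ in Ref. [8]. It has been achieved for single spins in silicon [5], to which the pulsed protocol also applies. The upper bound does not cover ancillas, latching through additional charge states, control that stays coherent between pulses, or measurement of the two spins left after the exit.

In conclusion, we have obtained the exact visibility limit of high-fidelity EST readout for a driven HQ in the rate model, together with protocols that reach it. A shaped ramp is optimal when relaxation dominates. When thermal tunneling dominates, periodic π pulses remove a logarithmic factor from the error that no level waveform or signal processing can remove.

---

# Supporting Information

## S1. Rate model and reduction to two variables

Put $G=\Gamma_1/(1-q)$, so that $\gamma=\nu G$. Eliminating $E_1$ from Eq. (1) gives $b=\theta a/(1-a/G)$. For the upper bounds we allow all rates satisfying

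$$0\le a\le\Gamma_1,\qquad \frac{\theta a}{1-a/G}\le b\le a.\tag{S1}$$

This convex set contains the origin, so it includes reduced tunnel couplings.

Before the first exit, the sensor record is independent of the qubit state. After conditioning on this record and on any randomness in the controller, a feedback protocol is a fixed control sequence up to the exit. Its decision is described by the probability $\sigma(t)$ of answering "1" after an exit at time $t$, together with an answer for the case of no exit. It suffices to bound such protocols, since the general visibility is an average of theirs. By continuity, we may take the duration finite and $a,b,\sigma$ piecewise constant.

Suppose that no exit has occurred and a time $r$ remains. Let $X(r)$ and $Y(r)$ be the probabilities of eventually answering "0" if the present state is $|1\rangle$ and $|0\rangle$, respectively. Then $X(0)=Y(0)$, and

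$$\frac{dX}{dr}=a(1-\sigma-X)+\gamma(Y-X),\qquad \frac{dY}{dr}=b(1-\sigma-Y).\tag{S2}$$

The visibility is $Y-X$ at the full duration. A pulse replaces $(X,Y)$ by a convex combination of $(X,Y)$ and $(Y,X)$. Equation (S2) preserves the unit square and is symmetric under $(X,Y,\sigma)\to(1-X,1-Y,1-\sigma)$.

We use the abbreviations

$$p=\sqrt x,\qquad g=\sqrt{\nu(1-x)},\qquad j=p-g,\qquad \rho(x)=\theta/j^2,$$

with $\rho=\infty$ where $j\le0$. The function $j$ is increasing. Hence $\rho\ge1$ for $x\le x_0$, and $\rho$ decreases strictly from 1 to $\theta$ on $[x_0,1]$. On that interval $\kappa\equiv\rho x=\theta/(1-g/p)^2$ is nonincreasing, so $\kappa\le x_0$.

The trade-off between the two errors is expressed by

$$\lambda\,[ax-\gamma(1-x)]\le b\qquad\text{for every finite }\lambda\text{ with }0\le\lambda\le\rho(x).\tag{S3}$$

If $a=0$ or $j\le0$, the bracket is nonpositive and there is nothing to prove. Otherwise put $s=a/G\in(0,1)$. The Cauchy–Schwarz inequality gives

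$$x=(g+j)^2\le \frac{g^2}{s}+\frac{j^2}{1-s}.$$

Therefore $ax-\gamma(1-x)=G(sx-g^2)\le Gj^2s/(1-s)\le b/\rho$, which proves (S3). For $\lambda=\rho$, equality holds at the Fermi rates with

$$a=Gg/p,\qquad b=\theta Gg/j.\tag{S4}$$

For $x\ge x_0$ we have $g/p\le1-\sqrt{\theta/x_0}$. The condition $qx_0\Gamma_1\le\Gamma_0$ is equivalent to $\sqrt{\theta/x_0}\ge q$, and thus ensures $a\le\Gamma_1$ in (S4).

Our upper bounds use Nagumo's theorem [15]: a closed convex set is invariant under a Lipschitz vector field if the field lies in its tangent cone at every boundary point. We apply it through the following test.

**Boundary test.** *Let a convex subset of the unit square contain the diagonal. Suppose it lies below a line of slope $\lambda>0$ that touches it at $(X,Y)$, where $Y\ge X$ and $Y>0$. If $\lambda\le\rho(X/Y)$, no field (S2) points outward across that line at that point.*

We must show that $d(\lambda X-Y)/dr\ge0$. By linearity it suffices to consider $\sigma=1$ and $\sigma=0$. For $\sigma=1$, the derivative is $Y\{b-\lambda[ax-\gamma(1-x)]\}$ with $x=X/Y$, and (S3) applies. For $\sigma=0$, it is at least $b[\lambda(1-X)-(1-Y)]$ because $a\ge b$. This is nonnegative because $(1,1)$ lies on or below the line. ∎

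As in Ref. [4], we have omitted thermal excitation from $|0\rangle$ to $|1\rangle$. It would add a term proportional to $(0,X-Y)$ to (S2). This term points toward the diagonal, so both upper bounds below remain valid when it is included.

## S2. Optimal readout without qubit pulses

Define

$$y(x)=\exp\left[-\int_x^1\frac{\rho(x')\,dx'}{1-\rho(x')x'}\right],\qquad x_0\le x\le1.\tag{S5}$$

Then $V_{\rm ramp}=(1-x_0)y(x_0)$ and $dy=\rho\,d(xy)$.

To attain this visibility, we answer "1" exactly when an exit occurs, so that $\sigma=1$ and $X(0)=Y(0)=1$. We use the rates (S4) when the remaining time is

$$r(x)=\int_x^1\frac{dx'}{G\,g(x')\,j(x')\,[1-\rho(x')x']}.\tag{S6}$$

The total duration $r(x_0)$ is finite for $\nu>0$. The corresponding level is $E_1=k_BT\ln[a/(\Gamma_1-a)]$, which is lowered as the readout proceeds. The divergent end of this waveform can be truncated with arbitrarily small loss.

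By equality in (S3), Eq. (S6) is equivalent to $dx/dr=-(b/\rho)(1-\rho x)=-(a-b)x+\gamma(1-x)$. It follows that $(X,Y)=(xy,y)$ solves (S2), and the visibility is $V_{\rm ramp}$.

For the upper bound, take $c\ge1$ with $c\,y(x_0)<1$, and consider the arc

$$(X,Y)=c\,y(x)\,(x,1),\qquad x_0\le x\le x_c,\tag{S7}$$

where $c\,y(x_c)=1$. Its slope is $\rho(x)$, so it is increasing and strictly concave. Let $L_c$ be the part of the unit square on or below all its tangents. The tangent at $x_0$ is $Y-X=cV_{\rm ramp}$.

Every tangent has positive height at $X=0$, because $\rho x<1$. It has height at least 1 at $X=1$, by concavity. Thus $L_c$ contains the entire triangle $Y\le X$.

Apart from edges of the square, the boundary of $L_c$ has two parts:

- On the arc, the slope is $\lambda=\rho(X/Y)$.
- On the straight segment extending to the left from the point $x_0$, we have $\lambda=1$ and $X/Y\le x_0$.

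Both parts pass the boundary test, so $L_c$ is invariant under (S2). Every protocol starts on the diagonal. Taking $c=1$ therefore gives $V\le V_{\rm ramp}$ in the absence of pulses, which proves part (i).

## S3. Readout with periodic π pulses

Fix $a$ and $b$. Over one window, the probabilities of the transitions $1\to1$, $0\to0$ and $1\to0$ without an exit are

$$\alpha=e^{-(a+\gamma)\tau},\qquad\beta=e^{-b\tau},\qquad\delta=\frac{\gamma(\beta-\alpha)}{a+\gamma-b}.$$

Let $e_i=1-F_i$. After the first pulse, the protocol restarts with both the states and the answers interchanged. Hence

$$e_1=\alpha e_0+\delta(1-e_1),\qquad e_0=1-\beta+\beta e_1.$$

Solving these equations gives

$$V(\tau)=\frac{\beta-\alpha-\delta}{1+\delta-\alpha\beta}\;\xrightarrow{\ \tau\to0\ }\;\frac{a-b}{a+b+2\gamma}.\tag{S8}$$

Now choose the rates (S4) at $x=x_0$. Since $\rho(x_0)=1$, equality in (S3) gives $x_0=(b+\gamma)/(a+\gamma)$. The limit in (S8) is then $(1-x_0)/(1+x_0)$, which proves part (ii).

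## S4. Upper bound for all driven protocols

Assume $x_0\le1/16$. Choose

$$c>\max(1,V_{\rm flip}/V_{\rm ramp}),\qquad c\,y(x_0)<1.$$

Every $c$ slightly above the stated maximum qualifies, since both $y(x_0)$ and $1/(1+x_0)$ are less than 1.

The reflection $(X,Y)\to(1-Y,1-X)$ maps the arc (S7) to an arc with slope $1/\rho(x)$ and coordinate ratio

$$\tilde x(x)=\frac{1-cy}{1-cxy}.$$

The main step is to show that the reflected arc also passes the boundary test.

**Lemma.** *For $x_0\le x\le x_c$, we have $j(x)j(\tilde x)<\theta$. Consequently, $1/\rho(x)\le\rho(\tilde x)$.*

*Proof.* We first bound $\tilde x$. Let $\bar\rho$ be the average of $\rho$ over $[x,1]$. For $x'=x+u(1-x)$ with $0\le u\le1$, concavity gives $\sqrt{x'}\ge p+u(1-p)$ and $\sqrt{1-u}\le1-u/2$. Hence $j(x')\ge j+u(1-p+g/2)$. Integrating the inverse square over $u$ yields

$$\frac{\bar\rho}{\rho}\le J\equiv\frac{j}{1-g/2}\le1.\tag{S9}$$

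Put $\xi=(1-y)/(1-xy)$. Since $c>1$, we have $\tilde x\le\xi$. Integrating $dy=\rho\,d(xy)$ by parts and using $y\le1$ gives

$$\begin{aligned}1-y&=\rho(1-xy)-\int_x^1|\rho'(x')|\,[1-x'y(x')]\,dx'\\&\le\rho(1-xy)-(1-x)(\rho-\bar\rho).\end{aligned}$$

Because $(1-x)/(1-xy)=1-x\xi$, this implies

$$1-\xi/\rho\ge(1-x\xi)(1-J).$$

In particular $\xi\le\rho$, so $x\xi\le\kappa$. The same inequality also gives $\xi/\rho\le J+x\xi=J+\kappa\xi/\rho$. Writing $h=\tilde x/\rho\le\xi/\rho$, we obtain

$$1-h\ge(1-\kappa)(1-J),\qquad h\le\frac{J}{1-\kappa}.\tag{S10}$$

Now let $H(x)=j(x)j(\tilde x(x))$. Along the arc,

$$\tilde x-x=\frac{(Y-X)(1-X-Y)}{Y(1-X)}.$$

At $x_0$ we have $X+Y=cV_{\rm ramp}/V_{\rm flip}>1$. Thus $\tilde x(x_0)<x_0$ and $H(x_0)<\theta$.

Suppose that $H$ first reaches $\theta$ at some $x>x_0$. There $\rho<1$ and $j(\tilde x)=\rho j\in(0,\sqrt\theta)$. Hence $0<\tilde x<x_0<x<x_c$ and $H'(x)\ge0$. Differentiating along the arc gives

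$$\frac{d\tilde x}{dx}=-\frac{\rho(1-h)(1-\tilde x)}{(1-\kappa)(1-x)}.$$

In terms of the decreasing function $n(x)=2(1-x)j'(x)=(1-x)/p+g$, the condition $H'\ge0$ becomes

$$n(\tilde x)(1-h)\le n(x)(1-\kappa).\tag{S11}$$

We derive incompatible upper and lower bounds on $p$ from this inequality.

For the upper bound, note that

$$1-J\ge1-p+\frac g2\ge\frac{p\,n(x)}{1+p}.$$

Together with (S10) and (S11), this gives $n(\tilde x)\le1+1/p$. Since $\tilde x<1/16$, we also have $n(\tilde x)>15/4$. Therefore

$$p<4/11.\tag{S12}$$

For the lower bound, put $z(x)=\sqrt{x/(1-x)}$ and $\tilde z=z(\tilde x)$. The product $nz=\sqrt{1-x}+\sqrt{\nu x}$ has derivative $-j/[2\sqrt{x(1-x)}]$, so it decreases on $[\tilde x,x]$. Equation (S11) then gives $(1-h)/(1-\kappa)\le\tilde z/z$. Using $\kappa\ge\rho\tilde x=\rho^2h$, we find

$$1-\frac{\tilde z}{z}\le\frac{h-\kappa}{1-\kappa}\le\frac{2h(1-\rho)}{1-\kappa}.\tag{S13}$$

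On the other hand, $z=\sqrt\nu+j/\sqrt{1-x}$ and $\tilde z\le\sqrt\nu+\rho j/\sqrt{1-x}$. It follows that

$$1-\frac{\tilde z}{z}\ge\frac{j(1-\rho)}{p}.\tag{S14}$$

Combining (S13), (S14) and the second bound in (S10) gives $2p\ge(1-g/2)(1-\kappa)^2$. Here $g\le g(x_0)<\sqrt{x_0}\le1/4$ and $\kappa\le1/16$. Thus

$$p\ge\frac12\cdot\frac78\cdot\left(\frac{15}{16}\right)^2=\frac{1575}{4096}>\frac4{11},$$

which contradicts (S12). ∎

To finish, let $K$ be the intersection of $L_c$ with its images under the three maps

$$(X,Y)\to(1-Y,1-X),\qquad(X,Y)\to(1-X,1-Y),\qquad(X,Y)\to(Y,X).$$

The set $K$ is closed and convex, has nonempty interior, and contains the diagonal. It is symmetric under all three maps. Convexity and symmetry under the last map imply that every pulse preserves $K$.

In the region $Y>X$, a boundary point of $K$ lies on an edge of the square, the arc (S7), the line $Y-X=cV_{\rm ramp}$, or the reflected arc. The flow preserves the square. The arc and the part of the line within $L_c$ pass the boundary test by Section S2, and the reflected arc passes by the Lemma. At a corner, each active constraint is satisfied separately. The region $Y<X$ follows from the symmetry of (S2). On the diagonal, only edges of the square can be active.

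Thus $K$ is invariant under both (S2) and pulses, and every protocol has $V\le cV_{\rm ramp}$. Letting $c$ decrease to $\max(1,V_{\rm flip}/V_{\rm ramp})$ gives $V\le\max(V_{\rm ramp},V_{\rm flip})$. Together with Sections S2 and S3, this proves part (iii).

## S5. Readout fidelity analysis

Since $j^2\le x$ on $[x_0,1]$, Eq. (3) gives

$$V_{\rm ramp}\le(1-x_0)\,x_0^{\theta/(1-\theta)}.\tag{S15}$$

This is the bound used in Table 1. It also shows that pulses strictly improve on every undriven protocol whenever $\theta\ln(1/x_0)\ge x_0$.

For the GaAs parameters, $\nu=0.0200$ and $\theta\le q<5\times10^{-9}$. The measured tunnel-in and tunnel-out times differ by a factor of only about 16, so the condition $qx_0\Gamma_1\le\Gamma_0$ holds by a wide margin. By $\kappa\le x_0$ and (S9), the integral in Eq. (3) is at most $\bar\rho(x_0)\le(8/7)\sqrt\theta<10^{-4}$. Hence $V_{\rm ramp}=0.980$ to three digits, whereas $V_{\rm flip}\approx0.96$.

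For the pulsed protocol, let $N_i$ be the mean number of pulses before the exit when starting in $|i\rangle$. Conditioning on the first window gives $N_0=\beta(1+N_1)$ and $N_1=\alpha(1+N_0)+\delta(1+N_1)$. Their average is

$$N=\frac12\left[\frac{(1+\alpha)(1+\beta)}{1-\delta-\alpha\beta}-1\right].\tag{S16}$$

In the example of the main text, $a\tau=1$, $b\tau=7.481\times10^{-3}$ and $\gamma\tau=10^{-3}$. Then $\alpha=0.367512$, $\beta=0.992547$ and $\delta=6.29\times10^{-4}$. Equations (S8) and (S16) give $V=0.9820$ and $N=1.65$, while (S15) gives $V_{\rm ramp}<0.9600$.

Finally, couple the imperfect process to the ideal one so that they agree until the first fault. By the union bound, pulse and sensor faults increase $1-F$ by at most $N\eta+\eta_s$. This gives the tolerance stated in the main text. Thermal excitation at the rate $q\gamma$ adds at most $q\gamma\tau(N+1)$, which is below $2\times10^{-5}$ in this example.
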